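\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}_{fr}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\E}{\mathsf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}

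\begin{document}
\title{Geometry over finite local rings:\\ Higher isospectrality and quantum isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complexes of free flags over $\Z/p^r$ and $\F_p[t]/(t^r)$ are not isomorphic, but their underlying graphs are known to be isospectral. We extend isospectrality to the higher Laplacians. For every $r$ we prove it for the two-dimensional complexes of points, $n$-spaces and hyperplanes. For $r=2$, and more generally for any two chain rings of length $r$ with isomorphic quotients of length $r-1$, we prove it for the entire complexes, in every rank and every dimension. In this case the underlying graphs are even quantum isomorphic, so every planar graph has equally many homomorphisms to each. The hypothesis on the rings cannot be dropped: for odd $p$, quantum isomorphism fails when $r\geq3$, and the colored form of isospectrality fails in large rank when $r\geq4$.
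\end{abstract}

\section{Introduction}

The link of a vertex in the Bruhat--Tits building of $PGL_d$ over a local field is the complex of flags over the residue field, so it cannot tell $\mathbb{Q}_p$ from $\F_p((t))$. The geodesic spheres of radius $r\geq2$, introduced by Kaufman and Parzanchevski \cite{KP}, can: they are the complexes of free flags over $\Z/p^r$ and over $\F_p[t]/(t^r)$. The difference is hard to detect, however. Lavi and Parzanchevski \cite[Thm.~6.1]{LP} proved that the bipartite graphs induced on the modules of ranks $1$ and $n$ are isospectral and non-isomorphic, and conjectured the same for any two ranks. Building on work of Bader and Onn \cite{BO}, Lavi \cite[Thm.~7.6]{Lavi} has since proved this for the graph induced on any set of at least two ranks.

These results concern operators on vertices, where each rank carries a multiplicity-free representation of $GL_d$. We go beyond them in two directions. The first is to cells of higher dimension, whose Laplacians and random walks are the basic objects of high-dimensional expansion, and where multiplicity-freeness is lost. The second starts from the fact that two graphs are isospectral when every cycle has equally many homomorphisms to each. We replace cycles by all planar graphs. By a theorem of Man\v{c}inska and Roberson \cite{MR}, the resulting relation is \emph{quantum isomorphism}, a notion introduced in \cite{AMR}. In both directions the answer turns out to depend on $r$, unlike the answer for the adjacency spectrum.

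\medskip

To state the results, let $R=\mathcal{O}/\mathfrak{p}^r$, where $\mathfrak{p}$ is a prime of residue order $q$ in a Dedekind domain $\mathcal{O}$. This is a chain ring of length $r$, and we write $\pi$ for a uniformizer. For $d\geq3$, the \emph{free projective space} $\X=\PP^{d-1}(R)$ is the complex of flags of free submodules $0\neq V\neq R^d$. The \emph{color} of a vertex is its rank, and $\X_S$ is the subcomplex induced on a set of colors $S$. We denote by $R'$ a second such ring with the same $q$ and $r$, and mark the objects attached to it by a prime.

\begin{defn}
Let $\X(T)$ be the set of flags whose set of colors is exactly $T$. For $i\in T$ let $\partial_{T,i}\colon\ell^2(\X(T))\to\ell^2(\X(T\setminus\{i\}))$ be the map which deletes the vertex of color $i$. We call $\X_S$ and $\X'_S$ \emph{strongly isospectral} if there are unitaries $U_T\colon\ell^2(\X(T))\to\ell^2(\X'(T))$, for $T\subseteq S$, which intertwine all the $\partial_{T,i}$.
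\end{defn}

When cells are oriented by increasing color, the boundary map is a signed sum of the $\partial_{T,i}$. Strong isospectrality therefore implies that the upper, lower and Hodge Laplacians have the same spectra in every dimension. The same follows for the up-down and down-up walks, and for the subcomplex induced on any subset of $S$.

Two graphs with adjacency matrices $A,A'$ are \emph{quantum isomorphic} if $Au=uA'$ for a matrix $u$ whose entries are orthogonal projections on a nonzero Hilbert space, and whose rows and columns sum to the identity. We call $u$ finite-dimensional if the Hilbert space is.

\begin{thm}\label{thm:main}
Let $\X=\PP^{d-1}(R)$ and $\X'=\PP^{d-1}(R')$.
\begin{enumerate}
\item For $1<n<d-1$, the complexes $\X_{1,n,d-1}$ and $\X'_{1,n,d-1}$ are strongly isospectral. In particular, so are $\X$ and $\X'$ when $d=4$.
\item If $r\geq2$ and $R/\pi^{r-1}\cong R'/\pi'^{\,r-1}$, then $\X$ and $\X'$ are strongly isospectral for every $d$.
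\item Under the hypothesis of (2), the $1$-skeleta of $\X_S$ and $\X'_S$ admit a finite-dimensional quantum isomorphism, for every $d$ and $S$.
\end{enumerate}
\end{thm}

The three parts are proved in Sections \ref{sec:two}, \ref{sec:lift} and \ref{sec:quantum}. No eigenvalue is computed. Parts (2) and (3) come down to lifting subspaces from $\F_q$ to the Witt vectors of length two while preserving inclusions. One cannot lift all subspaces at once. One can lift any closed gallery, which gives (2), and a central extension from algebraic $K$-theory provides an operator-valued lift of all subspaces, which gives (3).

Sections \ref{sec:planar} and \ref{sec:gallery} show that (2) and (3) are false without the hypothesis on the rings.

\begin{thm}\label{thm:neg}
Let $p$ be an odd prime, $R=\Z/p^r$ and $R'=\F_p[t]/(t^r)$.
\begin{enumerate}
\item If $r\geq3$ and $d\geq3$, then $\X_{1,2}$ and $\X'_{1,2}$ are not quantum isomorphic.
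\item There is $d_0=d_0(p)$ such that $\X$ and $\X'$ are not strongly isospectral for any $r\geq4$ and $d\geq d_0$.
\end{enumerate}
\end{thm}

Part (2) separates the complexes by a colored walk. We do not decide whether the Hodge Laplacians alone separate them, and we list the other undecided cases in Section \ref{sec:noniso}. That section also gives arbitrarily large families of strongly isospectral complexes, and the following strengthening of \cite[Thm.~6.1]{LP}.

\begin{thm*}[\ref{thm:pair}]
Let $p$ be any prime, $r\geq2$, $R=\Z/p^r$ and $R'=\F_p[t]/(t^r)$. For $1<n<d-1$, the complexes $\X_{1,n,d-1}$ and $\X'_{1,n,d-1}$ are strongly isospectral and non-isomorphic. If $r=2$, the same holds for $\X_S$ and $\X'_S$ whenever $|S|\geq2$, and their $1$-skeleta are quantum isomorphic.
\end{thm*}

\section{Preliminaries}

Let $k$ be the residue field of $R$ and $p$ its characteristic. A bar denotes reduction to $k$. An \emph{$n$-space} is a free direct summand of rank $n$; over $R$, every free submodule is a summand. We use projective terminology, so \emph{points}, \emph{lines} and \emph{hyperplanes} have ranks $1$, $2$ and $d-1$. The standard basis is $\varepsilon_1,\ldots,\varepsilon_d$, and the $E_{ij}$ are the matrix units. For a subspace $v\leq k^d$ put
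\[
\n_v=\{\xi\in M_d(k)\mid\im\xi\subseteq v\subseteq\ker\xi\}.
\]
A number or a formula is \emph{universal} if it depends on the ring only through $q$ and $r$. An \emph{incidence operator} is a universal linear combination of compositions of the $\partial_{T,i}$ and their adjoints.

\begin{fact}\label{fact}
\begin{enumerate}
\item $SL_d(R)$ is transitive on $\X(T)$, whose size is universal. The stabilizer of the standard flag in $\X(T)$ is generated by the upper triangular matrices and the $1+aE_{i+1,i}$ with $i\notin T$.
\item The duality $V\mapsto V^\perp$ reverses colors and inclusions.
\item Let $1<n<d$. If $j\leq r$ is maximal such that two given points are congruent modulo $\pi^j$, then the number of $n$-spaces containing both is a universal, positive, strictly increasing function of $j$.
\item Let $r\geq2$. The $n$-spaces congruent to $V$ modulo $\pi^{r-1}$ are the $V^X:=(1+\pi^{r-1}X)V$ with $X\in M_d(k)$. If $V\subseteq W$, with equality allowed, then
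\[
V^X\subseteq W^Y\iff\tr\xi X=\tr\xi Y\quad\text{for all }\xi\in\n_{\bar V}\cap\n_{\bar W}.
\]
\end{enumerate}
\end{fact}

The counts are in \cite[Prop.~2.2, Prop.~2.3, Claim 5.3]{LP}, and the rest of (1) is Gaussian elimination. In (4), both sides say that $(X-Y)\bar V\subseteq\bar W$.

Let $\Pi_j$ be the operator which averages over the points congruent to a given one modulo $\pi^j$. By (3), the random walk from a point to a point through an $n$-space equals
\begin{equation}\label{eq:walk}
\sum\nolimits_{j=0}^r c_j\Pi_j,\qquad\text{with universal }c_j>0.
\end{equation}
The $\Pi_j$ form an increasing chain of projections, so each of them is a universal polynomial in this walk. In particular, each $\Pi_j$ is an incidence operator.

For $i\in S$, let $e_i$ be the projection on $\ell^2(\X(S))$ which averages over the vertex of color $i$, keeping the others fixed. A \emph{gallery} of type $(i_1,\ldots,i_s)$ is a sequence $F_0,\ldots,F_s$ in $\X(S)$ in which $F_{j-1}$ and $F_j$ agree outside the color $i_j$. It is \emph{closed} if $F_s=F_0$. The number of closed galleries of this type is a universal multiple of $\tr(e_{i_1}\cdots e_{i_s})$.

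\begin{lem}\label{lem:trace}
$\X_S$ and $\X'_S$ are strongly isospectral if and only if they have the same number of closed galleries of every type.
\end{lem}

\begin{proof}
The $e_i$ are incidence operators, which gives one direction. Conversely, two tuples of Hermitian matrices in which all words have equal traces are unitarily equivalent, because a finite-dimensional $*$-representation is determined by its character. So some unitary $U_S$ intertwines the $e_i$. By Fact \ref{fact}(1), the common fixed space of the $e_i$ with $i\in S\setminus T$ consists of the functions pulled back from $\X(T)$. Pullback is a universal multiple of an isometry, so $U_S$ induces unitaries $U_T$. These intertwine the pullbacks $\partial_{T,i}^*$, hence also the $\partial_{T,i}$.
\end{proof}

We shall also use a form of von Staudt's classical argument.

\begin{lem}\label{lem:staudt}
Let $A,B$ be finite chain rings, possibly of different lengths. Suppose that $\varphi\colon\PP^2(A)\to\PP^2(B)$ preserves colors and incidence, and induces an isomorphism of the planes over the residue fields. Then there is a unital homomorphism $\sigma\colon A\to B$, which is injective if $\varphi$ is.
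\end{lem}

\begin{proof}
Two points with distinct reductions lie on a unique line, and dually, so $\varphi$ respects such joins and meets. After composing with an element of $GL_3(B)$, it takes the standard frame to the standard frame. In the affine chart it then fixes $(0,0)$ and $(1,1)$, and takes horizontal lines, vertical lines and lines of slope one to lines of the same kind. Hence $\varphi(x,y)=(\sigma x,\sigma y)$ for a map $\sigma$ fixing $0$ and $1$. The lines $y=x+b$ and $y=ax$ go to $y=x+\sigma(b)$ and $y=\sigma(a)x$, so $\sigma$ is additive and multiplicative.
\end{proof}

\section{Two-dimensional subcomplexes}\label{sec:two}

This section proves Theorem \ref{thm:main}(1), by reducing it to a random walk on $\Omega=\X(\{1,d-1\})$. Write $M=R^d$, and represent an element of $\Omega$ by primitive $v\in M$ and $\phi\in M^*$ with $\phi(v)=0$. For $0\leq a\leq r$, let $P_a$ be the step which replaces $\langle v\rangle$ by a uniformly random point of $\ker\phi$ congruent to it modulo $\pi^a$. Let $Q_a$ be the dual step, which moves the hyperplane.

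Fix a decomposition $M=M_1\oplus M_2\oplus M_3$ into free modules, possibly zero. The \emph{profile} of $(v,\phi)$ is
\[
\big(\val v_i,\ \val\phi_i,\ \val\phi_i(v_i)\big)_{i=1,2,3},
\]
where $v_i,\phi_i$ are the components, and $\val x$ is the largest $j\leq r$ such that $\pi^j$ divides $x$.

\begin{lem}\label{lem:profile}
The law of the profile after a step $P_a$ or $Q_a$ is a universal function of the current profile, of $a$, and of the ranks of the $M_i$.
\end{lem}

\begin{proof}
By duality it suffices to treat $P_a$. The new point is spanned by a uniformly random primitive $v'\in v+\pi^aM$ with $\phi(v')=0$. Primitivity can be read from the profile. By inclusion--exclusion it is therefore enough to show that, for all $\alpha_i,\gamma_i$, the number of $v'$ satisfying
\[
v'_i\in(v_i+\pi^aM_i)\cap\pi^{\alpha_i}M_i,\qquad\phi_i(v'_i)\in\pi^{\gamma_i}R,\qquad\textstyle\sum_i\phi_i(v'_i)=0
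\]
is a universal function of the data.

Put $c_i=\phi_i(v_i)$. Two balls are either disjoint or nested, so the first set is empty, or $v_i+\pi^aM_i$, or $\pi^{\alpha_i}M_i$. In the last two cases $\phi_i$ maps it, with fibers of equal size, onto a ball centered at $c_i$ or at $0$. The intersection of this ball with $\pi^{\gamma_i}R$ is either empty or a ball $z_i+\pi^{\rho_i}R$ with $z_i\in\{0,c_i\}$. The profile determines which cases occur, the fiber sizes and the $\rho_i$.

The three balls contain a triple with sum zero exactly when $\val(z_1+z_2+z_3)\geq\min_i\rho_i$, and then the number of such triples is a universal function of the $\rho_i$. Since $c_1+c_2+c_3=0$, the sum $z_1+z_2+z_3$ is $0$ or $\pm c_i$ for some $i$. Its valuation is thus determined by the profile.
\end{proof}

We need one result of Bader and Onn \cite[Claim 2.2 and \S\S3--4]{BO}. For $n\leq d/2$, the $GL_d(R)$-orbits on pairs $(V,V')$ of $n$-spaces are indexed by the isomorphism type of $V\cap V'$, which is a partition. The transition matrix between the orbit matrices and the minimal idempotents of the commutative algebra they span is universal. Hence the orbit matrices have universal structure constants.

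\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By duality we may assume $n\leq d/2$. By Lemma \ref{lem:trace}, we must show that every word in $e_1,e_n,e_{d-1}$ has a universal trace. The projections $e_1$ and $e_{d-1}$ commute, so a word without $e_n$ has trace $|\X(T)|$ for some $T$. Any other word has the trace of a product of the operators
\[
e_n,\qquad e_ne_1e_n,\qquad e_ne_{d-1}e_n,\qquad e_ne_1e_{d-1}e_n,
\]
which we regard as random walks on $\Omega$. The first is the identity. By \eqref{eq:walk}, applied in $\ker\phi$ and dually, the second and third are universal combinations of the $P_a$ and of the $Q_a$. The fourth is $BC$, where the stochastic matrix $B$ moves from $\Omega$ to a random incident $n$-space, and $C$ moves from an $n$-space to a random incident element of $\Omega$. It remains to treat $\tr w$ and $\tr\prod_j(Cw_jB)$, where $w$ and the $w_j$ are words in the $P_a$ and $Q_a$.

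By transitivity, $\tr w$ is $|\Omega|$ times the probability that $w$ returns from $(\varepsilon_1,\varepsilon_d^*)$ to itself. Take $M_1=\langle\varepsilon_1\rangle$, $M_2=\langle\varepsilon_2,\ldots,\varepsilon_{d-1}\rangle$ and $M_3=\langle\varepsilon_d\rangle$. Then $(\varepsilon_1,\varepsilon_d^*)$ is the only element of $\Omega$ with its profile, so the probability is universal by Lemma \ref{lem:profile}.

Next, the $(V',V)$ entry of $CwB$ is a universal multiple of the probability that $w$, started at a random element incident with $V'$, ends at an element incident with $V$. Two subspaces of $k^d$ of equal dimension have a common complement, and lifting it gives a common complement $M_2$ of $V$ and $V'$. Take $M_1=V$ and $M_3=0$. Incidence with $V$ means $v_2=0$ and $\phi_1=0$, which is a condition on the profile.

The space $V'$ is the graph of a map $D\colon M_1\to M_2$. In suitable bases $D$ is diagonal with entries $\pi^{x_1},\ldots,\pi^{x_n}$, where $(x_j)$ is the type of $V\cap V'=\ker D$. The walk starts at $v=(y,Dy)$ and $\phi=(-\eta D,\eta)$, with independent uniform primitive $y$ and $\eta$. Condition on the valuations of all the coordinates of $y$ and $\eta$, whose law is universal. This determines the profile, except for the valuation of
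\[
\phi_2(v_2)=-\phi_1(v_1)=\textstyle\sum_j\pi^{x_j}\eta_jy_j.
\]
The summands are independent, and each is uniform on a set $\pi^bR^\times$. Such a law is a universal linear combination of uniform laws on ideals, and the convolution of the uniform laws on two ideals is uniform on the larger one. So the law of the initial profile is a universal function of $(x_j)$.

By Lemma \ref{lem:profile}, $CwB$ is therefore a universal combination of orbit matrices. By \cite{BO}, so is any product of such operators, and its trace is $|\X_n|$ times the coefficient of the identity.
\end{proof}

\section{Lifting galleries}\label{sec:lift}

In this section and the next we assume $r\geq2$, and fix an isomorphism $R/\pi^{r-1}\cong R'/\pi'^{\,r-1}$. It identifies the two residue fields. Let $\W$ be the ring of Witt vectors of $k$, and $\W_2=\W/p^2$; for $k=\F_p$ these are $\Z_p$ and $\Z/p^2$. We first show that a lift to $\W_2$ lets one pass from $R$ to $R'$.

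\begin{prop}\label{prop:transfer}
To each $n$-space $\tilde V\leq\W_2^d$, with reduction $\bar V$, one can attach a bijection $\theta_{\tilde V}$ from the lifts of $\bar V$ in $\X$ to its lifts in $\X'$, such that whenever $\tilde V\subseteq\tilde W$,
\[
V\subseteq W\iff\theta_{\tilde V}(V)\subseteq\theta_{\tilde W}(W).
\]
\end{prop}

\begin{proof}
Choose $\pi$ and $\pi'$ with matching images in the common quotient. Both rings are canonically $\W$-algebras, hence quotients of $\Sigma=\W[[t]]$ through $t\mapsto\pi$ and $t\mapsto\pi'$. The kernel $I$ of $\Sigma\to R$ contains an element $f\in p+t\Sigma$. As $\Sigma/(f,t^r)$ has at most $q^r$ elements, $I=(f,t^r)$. The image of $f$ in $R'$ is divisible by $\pi'^{\,r-1}$, so in the same way $I'=(f',t^r)$, where $f'=f-ct^{r-1}$ for some $c\in\Sigma$.

Let $\mathfrak{M}=(p,t)$ and $L=(p^2,t)$, so that $\Sigma/L=\W_2$ and $I+L=I'+L=\mathfrak{M}$. An element $af+bt^r$ lies in $L$ if and only if $a\in\mathfrak{M}$. Thus
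\[
I\cap L=\mathfrak{M}f+(t^r),\qquad I'\cap L=\mathfrak{M}f'+(t^r).
\]
Both ideals contain $\mathfrak{M}t^{r-1}$, since $pt^{r-1}\equiv ft^{r-1}\equiv f't^{r-1}\pmod{t^r}$. Hence they are equal, and we obtain an isomorphism of fiber products
\[
R\times_k\W_2\;\cong\;\Sigma/(I\cap L)\;\cong\;R'\times_k\W_2
\]
which commutes with the projections to $\W_2$. Writing $n$-spaces as graphs of matrices, we see that an $n$-space over $R\times_k\W_2$ is a pair $(V,\tilde V)$ with a common reduction, and that inclusion is checked in each component. The isomorphism takes $(V,\tilde V)$ to a pair $(V',\tilde V)$, and we put $\theta_{\tilde V}(V)=V'$.
\end{proof}

A \emph{configuration} is a finite system of inclusions and equalities between unknown spaces of prescribed ranks.

\begin{cor}\label{cor:transfer}
If a solution of a configuration over $k$ lifts to a solution over $\W_2$, then it has the same number of lifts to $R$ as to $R'$.\qed
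\end{cor}

The next argument is the one behind the cell decomposition of Bott--Samelson fibers (compare \cite{Gau}).

\begin{lem}\label{lem:gallery}
Every closed gallery of complete flags over $k$ lifts to a closed gallery of the same type over $\W_2$.
\end{lem}

\begin{proof}
Let the gallery be $\bar F_0,\ldots,\bar F_s$. We may assume that $\bar F_0$ is the standard flag, and we lift it to the standard flag $F_0$. Call a flag over $\W_2$ \emph{adapted} if it is the image of a coordinate flag under an invertible upper triangular matrix. We construct adapted lifts $F_j$ by induction.

Applying an upper triangular matrix, we may assume for the inductive step that $F_j$ is a coordinate flag. The member to be changed lies between coordinate spaces $U$ and $U+\langle\varepsilon_a,\varepsilon_b\rangle$ of $F_j$, with $a<b$. Its replacement in $\bar F_{j+1}$ is the reduction of $U+\langle\varepsilon_a\rangle$, or of $U+\langle\varepsilon_b+c\varepsilon_a\rangle$ for some $c\in\W_2$, and we use this lift to define $F_{j+1}$. The matrix $1+cE_{ab}$ fixes all the other members of $F_j$, so $F_{j+1}$ is adapted in both cases.

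Upper triangular matrices fix the standard flag, so the only adapted lift of $\bar F_s=\bar F_0$ is $F_0$. Thus the lifted gallery is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The closed galleries of a given type are the solutions of a configuration. By Lemma \ref{lem:gallery} and Corollary \ref{cor:transfer}, there are equally many over $R$ and over $R'$. Now apply Lemma \ref{lem:trace}.
\end{proof}

\section{Quantum isomorphism}\label{sec:quantum}

An inclusion-preserving lift of all the subspaces of $k^d$ to $\W_2$ would give $\X\cong\X'$, by Proposition \ref{prop:transfer}. The goal of this section is the following substitute.

\begin{prop}\label{prop:section}
There are orthogonal projections $\E_{\tilde V}$ on a nonzero finite-dimensional Hilbert space, indexed by the vertices of $\PP^{d-1}(\W_2)$, such that:
\begin{enumerate}
\item the $\E_{\tilde V}$ with a given reduction $\bar V$ are mutually orthogonal and sum to the identity;
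\item $\E_{\tilde V}\E_{\tilde W}=0$ whenever $\bar V\subset\bar W$ and $\tilde V\not\subset\tilde W$.
\end{enumerate}
\end{prop}

By Fact \ref{fact}(4) the lifting problem is a linear system, and the proposition provides an operator solution of it, in the sense of \cite{CLS}. The idea of turning operator solutions into quantum isomorphisms is from \cite{AMR}. For recent work on operator solutions modulo odd primes, see \cite{DDZ}.

We recall what we need about $K_2$ of a commutative local ring $A$. The Steinberg group $St(A)$ has generators $x_{ij}(a)$, additive in $a$, subject to $[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)$ for $i\neq l$, and $[x_{ij}(a),x_{lm}(b)]=1$ for $j\neq l$, $i\neq m$. It is a central extension of $SL(A)$ by $K_2(A)$, so $SL(A)$ acts on it by conjugation. A diagonal matrix $h$ takes $x_{ij}(a)$ to $x_{ij}(h_iah_j^{-1})$ \cite[\S\S5, 9]{Mil}.

When $1-ab$ is a unit there is a Dennis--Stein symbol $\langle a,b\rangle\in K_2(A)$. If $ab=0$, it equals $[x_{ji}(-b),x_{ij}(-a)]$ for any $i\neq j$. These symbols satisfy
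\begin{equation}\label{eq:DS}
\langle a,b\rangle=\langle b,a\rangle^{-1},\quad
\langle a,b\rangle\langle a,c\rangle=\langle a,b+c-abc\rangle,\quad
\langle a,bc\rangle=\langle ab,c\rangle\langle ac,b\rangle.
\end{equation}
For a proper ideal $I$, the kernel of $K_2(A)\to K_2(A/I)$ is generated by the $\langle a,b\rangle$ with $a\in I$ \cite[III.5.11, III.5.11.1]{Wei}.

Finally, let $\mathfrak{o}$ be the ring of integers in a finite extension of $\mathbb{Q}_p$, with maximal ideal $\mathfrak{m}$, ramification index $e$, and $p^\nu$ roots of unity of $p$-power order. Dennis and Stein \cite[\S4]{DS} proved that $K_2(\mathfrak{o}/\mathfrak{m}^m)$ is cyclic of order $p^j$, where $j$ is the integer in $[0,\nu]$ nearest to $\lfloor\frac me-\frac1{p-1}\rfloor$.

Let $\zeta$ be a primitive $p$-th root of unity, $\lambda=1-\zeta$, and
\[
\Lambda=\W[\zeta]/(p\lambda)=\W[\zeta]/(\lambda^p).
\]
This is a finite $\W_2$-algebra. Here $e=p-1$, so $|K_2(\Lambda)|=p$ and $K_2(\Lambda/p)=1$. For $a\in k$, the elements $pa$ and $\lambda a$ of $\Lambda$ are well defined, by lifting $a$ to $\W$.

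\begin{lem}\label{lem:symbol}
There is a nontrivial homomorphism $c\colon(k,+)\to K_2(\Lambda)$ such that $[x_{ji}(pa),x_{ij}(\lambda b)]=c(ab)$ for all $a,b\in k$ and $i\neq j$.
\end{lem}

\begin{proof}
Put $c(a)=\langle\lambda,pa\rangle$, which is additive by \eqref{eq:DS}. Since $p\lambda=0$, the third relation gives $\langle pa,\lambda b\rangle=\langle pab,\lambda\rangle=c(\bar a\bar b)^{-1}$ for all $a,b\in\Lambda$. This implies the commutator formula.

The group $K_2(\Lambda)$ is generated by the $\langle x,b\rangle$ with $x\in p\Lambda$. The third relation gives $\langle x,b^q\rangle=\langle xb^{q-1},b\rangle^q=1$. The second then gives $\langle x,b\rangle=\langle x,y\rangle$ for $y=(b-b^q)/(1-xb^q)$, which lies in $\lambda\Lambda$. Thus $c$ is onto.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:section}]
Let $\tilde G$ be the preimage of $SL_d(\Lambda)$ in $St(\Lambda)$. It is a finite group, on which $SL_d(\W_2)$ acts by conjugation. In the spirit of \cite{vdK}, we attach to each $\tilde V$ a homomorphism $s_{\tilde V}\colon\n_{\bar V}\to\tilde G$.

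For $\tilde V_0=\langle\varepsilon_1,\ldots,\varepsilon_n\rangle$, put $s(\xi)=\prod_{i\leq n<j}x_{ij}(\lambda\xi_{ij})$. The factors commute, and $s(\xi)$ lies over $1+\lambda\xi$. The stabilizer of $\tilde V_0$ in $SL_d(\W_2)$ is generated by diagonal and elementary matrices, and these normalize the image of $s$ by the relations above. Looking at images in $SL_d(\Lambda)$, we get ${}^gs(\xi)=s(\bar g\xi\bar g^{-1})$ for all $g$ in the stabilizer. Hence
\[
s_{g\tilde V_0}(\xi):={}^gs(\bar g^{-1}\xi\bar g)\qquad(g\in SL_d(\W_2))
\]
is well defined. We claim that
\begin{align}
s_{\tilde V}(\xi)&=s_{\tilde W}(\xi)&&\text{for }\tilde V\subset\tilde W,\ \xi\in\n_{\bar V}\cap\n_{\bar W},\label{eq:s1}\\
s_{\tilde V^X}(\xi)&=c(\tr\xi X)\,s_{\tilde V}(\xi)&&\text{for }X\in M_d(k),\ \xi\in\n_{\bar V},\label{eq:s2}
\end{align}
where $\tilde V^X=(1+pX)\tilde V$. By transitivity it suffices to check both for standard spaces, and then \eqref{eq:s1} is clear. In \eqref{eq:s2} we may assume that $X$ is supported on the entries $(j,i)$ with $i\leq n<j$, so that $1+pX$ lifts to $\prod x_{ji}(pX_{ji})$. As $p\lambda=0$, the element $x_{ji}(pX_{ji})$ commutes with every factor of $s(\xi)$ other than $x_{ij}(\lambda\xi_{ij})$. Lemma \ref{lem:symbol} now gives \eqref{eq:s2}.

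Let $\rho$ be the unitary representation of $\tilde G$ induced from a faithful character of $K_2(\Lambda)$. Then $\rho(c(a))$ is a scalar $\psi(a)$, and $\psi$ is a nontrivial character of $k$. Define $\E_{\tilde V}$ to be the projection onto the vectors fixed by $\rho(s_{\tilde V}(\n_{\bar V}))$. By \eqref{eq:s2}, $\E_{\tilde V^X}$ projects onto the eigenspace of $\rho\circ s_{\tilde V}$ with character $\xi\mapsto\psi(-\tr\xi X)$. By Fact \ref{fact}(4), the lifts of $\bar V$ give each character of $\n_{\bar V}$ exactly once. This proves (1).

For (2), write $\tilde V=\tilde V_1^X$ with $\tilde V_1\subset\tilde W$. By Fact \ref{fact}(4) there is $\xi\in\n_{\bar V}\cap\n_{\bar W}$ with $\psi(\tr\xi X)\neq1$. By \eqref{eq:s1}, the unitary $\rho(s_{\tilde V_1}(\xi))$ acts as $1$ on the range of $\E_{\tilde W}$. It acts as $\psi(-\tr\xi X)$ on the range of $\E_{\tilde V}$, so the two ranges are orthogonal.
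\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
For vertices $V$ of $\X_S$ and $V'$ of $\X'_S$, let $u_{VV'}$ be the sum of the $\E_{\tilde V}$ over the lifts $\tilde V$ of $\bar V$ with $\theta_{\tilde V}(V)=V'$. These are projections. Each $\theta_{\tilde V}$ is a bijection, so the rows and columns of $u$ sum to the identity.

Suppose $u_{VV'}u_{WW'}\neq0$. Then $\E_{\tilde V}\E_{\tilde W}\neq0$ for some $\tilde V,\tilde W$ with $\theta_{\tilde V}(V)=V'$ and $\theta_{\tilde W}(W)=W'$. If either $\{V,W\}$ or $\{V',W'\}$ is an edge, then $\bar V$ and $\bar W$ are nested, and hence so are $\tilde V$ and $\tilde W$. By Proposition \ref{prop:transfer}, both pairs are then edges. Therefore
\[
(Au)_{VW'}=\sum_{V',W}A_{VW}\,u_{VV'}u_{WW'}=\sum_{V',W}A'_{V'W'}\,u_{VV'}u_{WW'}=(uA')_{VW'}.\qedhere
\]
\end{proof}

\section{Planar obstructions}\label{sec:planar}

In this section and the next $p$ is odd, $r\geq3$, $R=\Z/p^r$ and $R'=\F_p[t]/(t^r)$. A \emph{network} $\N$ is a finite graph whose vertices are colored $1$ or $2$, and each of whose edges has a \emph{depth} $j\in\{1,2,3\}$. Assign to the vertices independent uniformly random points and lines of $R^d$, according to color. Let $\Pr_R(\N)$ be the probability that the ends of every edge of depth $j$ are congruent modulo $\pi^j$ if their colors agree, and incident modulo $\pi^j$ otherwise. It depends only on $R/\pi^3$. Both parts of Theorem \ref{thm:neg} rest on the following.

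\begin{prop}\label{prop:network}
For each $d\geq3$ there is a planar network $\N$ with $\Pr_R(\N)\neq\Pr_{R'}(\N)$.
\end{prop}

We use a solution group and its pictures, as in \cite{CLS,Slo}. For each vertex $v$ of the plane $\PP^2(\F_p)$, fix a lift $\tilde v$ to $\Z/p^2$. By Fact \ref{fact}(4), for each incident point and line $P\subset\ell$ there is a linear functional $\beta$ on $\n_P\cap\n_\ell$ such that
\begin{equation}\label{eq:beta}
\tilde P^X\subset\tilde\ell^{\,Y}\iff\tr\xi X-\tr\xi Y=\beta(\xi)\quad\text{for all }\xi\in\n_P\cap\n_\ell.
\end{equation}
Let $\Gamma$ be generated by a central element $J$ with $J^p=1$, and by elements $g_v(\xi)$ for $\xi\in\n_v$, subject to the following relations, where $P\subset\ell$:
\begin{align}
g_v(\xi)\,g_v(\eta)\,g_v(\xi+\eta)^{-1}&=1,\tag{A}\\
g_P(\xi)\,g_\ell(\xi)^{-1}&=J^{\beta(\xi)},\tag{B}\\
[g_P(\xi),g_\ell(\eta)]&=1.\tag{C}
\end{align}

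\begin{lem}\label{lem:J}
$J=1$ in $\Gamma$.
\end{lem}

\begin{proof}
We first show that $\Gamma$ is abelian. The nonzero elements of the spaces $\n_v$ are the nilpotent matrices of rank one. For such a matrix $\xi$, the generator $g_v(\xi)$ is independent of $v\in\{\im\xi,\ker\xi\}$ up to a power of $J$, and we write $g(\xi)$ for it. If $\tr\xi\eta=0$, then $\im\eta\subset\ker\xi$ or $\im\xi\subset\ker\eta$, so $g(\xi)$ and $g(\eta)$ commute by (C).

Fix $c\neq0$. We claim that $z(\xi)=[g(\xi),g(\eta)]$ is the same for all $\eta$ with $\tr\xi\eta=c$. If two such matrices $\eta,\eta'$ lie in a common $\n_v$, then $g_v(\eta'-\eta)$ commutes with $g(\xi)$, so they give the same commutator. Choose coordinates with $\xi=E_{12}$. Then $\eta=w\omega$ for a column $w=(w_1,1,w_3)$ and a row $\omega=(c,*,*)$ with $\omega w=0$. Make the successive replacements
\[
\omega\to(c,-cw_1,0),\quad w\to(w_1,1,w_1),\quad\omega\to(c,0,-c),\quad w\to(0,1,0),\quad\omega\to(c,0,0).
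\]
Each stays inside some $\n_v$ and preserves $\tr\xi\eta$, and together they lead to $cE_{21}$. This proves the claim.

It follows that $z(\xi)=z(\eta)^{-1}$ whenever $\tr\xi\eta=c$. This condition holds for each pair among $\xi=E_{12}$, $\eta=cE_{21}$ and $(1,1,1)^T(c,1,-c-1)$, so $z(\xi)^2=1$. Moreover,
\[
z(\xi)=z(\eta)^{-1}=z(E_{12}+E_{13})=[g(E_{12}+E_{13}),g(cE_{31})],
\]
and both entries of the last commutator commute with $g(\xi)$. Hence $z(\xi)^p=[g(\xi)^p,g(\eta)]=1$. As $p$ is odd, $z(\xi)=1$.

Thus $\Gamma$ is a vector space over $\F_p$. If $J\neq1$, choose a linear functional $f$ with $f(J)=1$, and matrices $X_v$ with $\tr\xi X_v=f(g_v(\xi))$ for $\xi\in\n_v$. By \eqref{eq:beta}, the map $v\mapsto\tilde v^{X_v}$ preserves incidence. Lemma \ref{lem:staudt} then gives a unital homomorphism $\F_p\to\Z/p^2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:network}]
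We may assume $r=3$. By Lemma \ref{lem:J}, the free group on the $g_v(\xi)$ contains an identity $\prod_jw_j\rho_j^{\epsilon_j}w_j^{-1}=1$, in which $\epsilon_j=\pm1$, each $\rho_j=J^{b_j}$ is one of the relations (A), (B), (C), and $\sum_j\epsilon_jb_j\neq0$ in $\F_p$.

Write the letters of this product along a horizontal line. Above the line, join the letters which cancel by disjoint arcs. Below it, join $w_j$ to $w_j^{-1}$ by nested arcs, and join the letters of $\rho_j^{\epsilon_j}$ to a new \emph{node}. Discard the closed curves. What remains is a plane graph, whose edges we call \emph{wires}. Each wire carries one generator $g_v(\xi)$, which occurs with opposite exponents at its two ends.

Define a configuration $\mathcal{Z}$ with one unknown for each wire, of the same color as its $v$. At an (A)-node the three unknowns are required to be equal. At a (B)-node the two are incident. At a (C)-node consecutive unknowns are incident and opposite ones are equal. Assigning to each wire its own $v$ solves $\mathcal{Z}$ in $\F_p^3\subseteq\F_p^d$.

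This solution does not lift to $\Z/p^2$. Indeed, projecting a lift to the first three coordinates would give a lift in the plane. Give the weight $\tr\xi X$ to a wire which carries $g_v(\xi)$ and is lifted to $\tilde v^X$. At the $j$-th node, the weights multiplied by the exponents sum to $\epsilon_jb_j$, by \eqref{eq:beta}. In the sum over all nodes every wire cancels, contradicting $\sum_j\epsilon_jb_j\neq0$. On the other hand, every solution over $\F_p$ lifts to $\F_p[t]/(t^2)$. By Corollary \ref{cor:transfer}, $\mathcal{Z}$ has strictly fewer solutions over $\Z/p^2$ than over $\F_p[t]/(t^2)$.

Now build a network with a vertex on each wire. Around each (A)-node and (B)-node, join consecutive wires by edges of depth $2$. At each (C)-node draw a quadrilateral $P,\ell,P',\ell'$ of new vertices, with sides of depth $3$. Join each corner to the corresponding wire, and add the two diagonals, all with depth $2$. By Fact \ref{fact}(4), the number of such quadrilaterals lying over a given incident pair modulo $\pi^2$ is universal and positive. So the probability of this network is a universal positive multiple of the number of solutions of $\mathcal{Z}$ modulo $\pi^2$, and it differs for $R$ and $R'$.

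The only crossings are between diagonals, and we now remove them. Suppose that $P$ and $P'$ both lie on $\ell$ and on $\ell'$, and that $P\not\equiv P'\pmod{\pi^2}$. In a suitable basis $P=\langle\varepsilon_1\rangle$ and $P'=\langle\varepsilon_1+\pi^j\varepsilon_2\rangle$ with $j\leq1$. Then $\ell$ contains $\varepsilon_1$ and $\pi\varepsilon_2$. As $R^d/\ell$ is free, $\ell\equiv\langle\varepsilon_1,\varepsilon_2\rangle\pmod{\pi^2}$, and the same holds for $\ell'$. So on every quadrilateral the indicators of congruence modulo $\pi^2$ satisfy
\[
[P\equiv P']\,[\ell\equiv\ell']=[P\equiv P']+[\ell\equiv\ell']-1.
\]
Expanding at every (C)-node writes the probability as a signed sum of probabilities of planar networks. One of these must differ for $R$ and $R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}(1)]
Let $A$ be the point--line incidence matrix. By Fact \ref{fact}(3), the indicator matrix of congruence of points modulo $\pi^j$ is obtained by applying a universal polynomial to the entries of $AA^T$. Its product with $A$ is $p^{r-j}A_j$, where $A_j$ is the indicator of incidence modulo $\pi^j$. Two lines are congruent modulo $\pi^j$ exactly when their entry in the integer matrix $A_j^TA_j$ equals the diagonal one, so this indicator is also a universal entrywise polynomial.

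Matrix products and entrywise products correspond to series and parallel compositions, which preserve planarity. Hence, for the network of Proposition \ref{prop:network}, $\Pr_R(\N)$ is a universal linear combination of numbers of color-preserving homomorphisms from planar bipartite graphs to $\X_{1,2}$. This number must differ between the two rings for some planar graph $F$, which we may take connected.

If $d=3$, then by duality the number of all homomorphisms from $F$ is twice the color-preserving one. If $d>3$, then points and lines have distinct universal degrees, so the indicator of a color is an affine function of the degree. The color-preserving number is then a universal combination of the numbers of all homomorphisms from $F$ and from $F$ with a pendant edge. In both cases some planar graph has different numbers of homomorphisms to $\X_{1,2}$ and to $\X'_{1,2}$. By \cite{MR}, these graphs are not quantum isomorphic.
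\end{proof}

\section{Gallery obstructions}\label{sec:gallery}

To prove Theorem \ref{thm:neg}(2) we realize $\Pr_R(\N)$ as an eigenvalue of an incidence operator. Assume $r\geq4$, and let $\N$ be given by Proposition \ref{prop:network} for the plane $\PP^2$. We delete loops and isolated vertices, and keep only the deepest among parallel edges. Let $m$ be the number of edges of $\N$, which depends only on $p$.

Put $d=3m$, and write $R^d=M_1\oplus\cdots\oplus M_m$ with $M_i=R^3$. Let $T_0=\{3,6,\ldots,3m-3\}$, and let $O^0\in\X(T_0)$ be the flag with members $M_1+\cdots+M_i$. Let $H$ be the group of block lower unitriangular matrices congruent to $1$ modulo $\pi$. It acts simply transitively on the flags congruent to $O^0$ modulo $\pi$. Let $\xi_0$ be the matrix which maps each $M_{i+1}$ identically to $M_i$ and kills $M_1$; we use the same name for its reduction. Fix an additive character $\psi$ of $R$ which is nontrivial on $\pi^{r-1}R$. Then $\chi(h)=\psi(\tr\xi_0h)$ is a character of $H$.

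A flag refining $O^0$ has the form $(O^0;A_1,\ldots,A_m)$, where each $A_i$ is a possibly empty flag in $R^3$. For a function $f(A_1,\ldots,A_m)$ define
\[
(\Phi f)\big(h\cdot(O^0;A_1,\ldots,A_m)\big)=\chi(h)f(A_1,\ldots,A_m)\qquad(h\in H),
\]
and let $\Phi f$ vanish on all other flags. Taking all the $A_i$ empty, we obtain $\Phi1\in\ell^2(\X(T_0))$.

\begin{lem}\label{lem:evaluate}
There are an incidence operator $w$ on $\ell^2(\X(T_0))$ and a universal $c>0$ such that $w\,\Phi1=c\Pr_R(\N)\,\Phi1$.
\end{lem}

\begin{proof}
We describe two operations on $f$ which are carried by $\Phi$ to incidence operators of $\X$.

\textbf{(A)} Apply an incidence operator of the plane to one coordinate $A_i$. This is allowed because $\Phi$ commutes with $\partial$ and $\partial^*$ in the colors outside $T_0$. By \eqref{eq:walk} and duality, these operators include the indicator matrices of congruence and of incidence modulo $\pi^j$.

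\textbf{(B)} When $A_i$ and $A_{i+1}$ are both points or both lines, multiply $f$ by the indicator of $A_i\equiv A_{i+1}\pmod{\pi^3}$. To realize this, note that the two neighbors in the flag of the member of color $3i$ have a quotient of rank three. Apply $\Pi_{r-3}$ to this member, inside that plane. This is an incidence operator. It averages over the flags $h(1+Y)(O^0;A_1,\ldots,A_m)$, where
\[
Y\in\pi^{r-3}\operatorname{Hom}(M_i/A_i,A_{i+1})\subseteq\operatorname{Hom}(M_i,M_{i+1}).
\]
As $r\geq4$ we have $1+Y\in H$, so $f$ is multiplied by the average of $\psi(\tr\xi_0Y)$. The values $\tr\xi_0Y$ form an ideal, so the average is $1$ if they all vanish and $0$ otherwise. They all vanish exactly when $A_{i+1}\subseteq A_i$ modulo $\pi^3$, as required.

Every simple planar graph has a visibility representation \cite{RT}: the vertices are disjoint vertical segments, and each edge is a horizontal segment which joins its two ends and meets no other vertex. Take one for $\N$. After slightly lengthening the vertices and shifting the edges, the edges have distinct heights, and we number them $1,\ldots,m$ by height. The vertical extent of a vertex $x$ then covers an interval $I_x$ of indices.

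Start with all coordinates empty, and process the vertices from left to right. At a vertex $x$, do the following for each $i\in I_x$. If edge $i$ ends at $x$, apply its indicator matrix to coordinate $i$. Otherwise coordinate $i$ is empty, and we use $\partial^*$ to create in it a variable of the color of $x$. Then apply \textbf{(B)} to all consecutive indices in $I_x$. Finally, sum out the coordinates $i\in I_x$ for which edge $i$ does not start at $x$.

At the end all coordinates are empty again. The resulting constant counts the assignments which satisfy all the edges of $\N$, with each vertex represented by several copies that agree modulo $\pi^3$. This is a universal positive multiple of $\Pr_R(\N)$.
\end{proof}

It remains to isolate this eigenvalue by incidence operators. For $1\leq i<m$, let $K_i$ be the following walk on $\X(T_0)$. Given a flag $O$, with $O_0=0$ and $O_m=R^d$, choose random points $A_i$ of $O_i/O_{i-1}$ and $A_{i+1}$ of $O_{i+1}/O_i$. Apply $\Pi_{r-1}$ to $O_i$ in the plane between them, and then forget the two points. Put
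\[
\V=\bigcap\nolimits_i\ker\Big(K_i-\tfrac1{p^2+p+1}\Big)\subseteq\ell^2(\X(T_0)).
\]
We analyze $\V$ by Clifford theory, as is customary for $GL_d(R)$ (see \cite{Hill}).

\begin{lem}\label{lem:scalar}
$\V$ contains $\Phi1$, and every operator on $\ell^2(\X(T_0))$ which commutes with $GL_d(R)$ acts on $\V$ by a scalar.
\end{lem}

\begin{proof}
The space $\ell^2(\X(T_0))$ is the direct sum, over $\xi\in M_d(\F_p)$, of the spaces
\[
\V_\xi=\big\{f\ \big|\ f((1+\pi^{r-1}X)O)=\psi(\pi^{r-1}\tr\xi X)f(O)\text{ for all }X,O\big\}.
\]
Let $f\in\V_\xi$ and $f(O)\neq0$. Then $\tr\xi X=0$ for every $X$ which preserves $\bar O$, that is, $\xi\bar O_i\subseteq\bar O_{i-1}$ for all $i$. Let $\xi_i\colon\bar O_{i+1}/\bar O_i\to\bar O_i/\bar O_{i-1}$ be the induced map. The averaging in \textbf{(B)} shows that on $\V_\xi$, the operator $K_i$ multiplies $f(O)$ by the probability that $\xi_i\bar A_{i+1}\subseteq\bar A_i$. This probability is $1/(p^2+p+1)$ if $\xi_i$ is invertible, and is larger otherwise.

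If all the $\xi_i$ are invertible, then $\xi$ is conjugate to $\xi_0$. Conversely, for $\xi=\xi_0$ the support condition forces $\bar O_i=\ker\xi_0^i$, so $O\in HO^0$ and all the $\xi_i$ are invertible. Hence $\V$ is the span of the $GL_d(R)$-translates of $\V_{\xi_0}$. The matrices $1+\pi^{r-1}X$ commute with all matrices congruent to $1$ modulo $\pi$. It follows that the latter preserve $\V_{\xi_0}$, and that $\Phi1\in\V_{\xi_0}$.

Let $f_0$ be the restriction of $\Phi1$ to the congruence class of $O^0$ modulo $\pi^{r-1}$. On each congruence class, a function in $\V_{\xi_0}$ is determined by one value. So the $H$-translates of $f_0$ span $\V_{\xi_0}$, and $f_0$ is fixed by the group $B$ of block upper triangular matrices congruent to $1$ modulo $\pi$. It now suffices to show that every $B$-fixed $f\in\V_{\xi_0}$ is a multiple of $f_0$, for then $f_0$ is an eigenvector of every equivariant operator, and it generates $\V$.

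Let $h=1+\pi^aY\in H$, where $1\leq a\leq r-2$, the matrix $Y$ is strictly block lower triangular, and $\bar Y\neq0$. For block upper triangular $X$, the element $b=1+\pi^{r-1-a}X$ of $B$ satisfies $bh=(1+\pi^{r-1}(XY-YX))hb$. Thus
\[
f(hO^0)=f(bhO^0)=\psi\big(\pi^{r-1}\tr((\xi_0X-X\xi_0)Y)\big)f(hO^0).
\]
The map $X\mapsto\xi_0X-X\xi_0$ takes differences of consecutive blocks along each diagonal, so its image contains every strictly block upper triangular matrix. The factor is therefore different from $1$ for some $X$, and $f(hO^0)=0$. So $f$ is supported on the class of $O^0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}(2)]
Take $d_0=3m$. If $\X$ and $\X'$ were strongly isospectral for $d=d_0$, then $U_{T_0}$ would intertwine $w$ and the $K_i$, and in particular map $\V$ onto $\V'$. By Lemmas \ref{lem:evaluate} and \ref{lem:scalar}, $w$ acts on these nonzero spaces by the distinct scalars $c\Pr_R(\N)$ and $c\Pr_{R'}(\N)$, a contradiction.

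By Lemma \ref{lem:trace}, the numbers of closed galleries of some type therefore differ when $d=d_0$. For $d>d_0$, a gallery of this type does not move the members of colors $d_0,\ldots,d-1$. Both numbers are thus multiplied by $|\X(\{d_0,\ldots,d-1\})|$, and they still differ.
\end{proof}

\section{Isospectral non-isomorphic complexes}\label{sec:noniso}

\begin{thm}\label{thm:pair}
Let $p$ be any prime, $r\geq2$, $R=\Z/p^r$ and $R'=\F_p[t]/(t^r)$. For $1<n<d-1$, the complexes $\X_{1,n,d-1}$ and $\X'_{1,n,d-1}$ are strongly isospectral and non-isomorphic. If $r=2$, the same holds for $\X_S$ and $\X'_S$ whenever $|S|\geq2$, and their $1$-skeleta are quantum isomorphic.
\end{thm}

\begin{proof}
For $r\geq2$ and $|S|\geq2$, the $1$-skeleta are non-isomorphic by \cite[Thm.~7.6(2)]{Lavi}, which rests on the rigidity theorems of \cite{LP}. The rest is Theorem \ref{thm:main}, since for $r=2$ both quotients of length $r-1$ are $\F_p$.
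\end{proof}

Other rings give large families. Here we can prove non-isomorphism directly.

\begin{cor}
Let $p$ be a prime, $d\geq3$, and $R_c=\Z_p[t]/(p-ct^{p-1},t^p)$ for $0\leq c<p$. The $p$ complexes $\PP^{d-1}(R_c)$ are pairwise strongly isospectral and non-isomorphic, and their $1$-skeleta are pairwise quantum isomorphic and non-isomorphic.
\end{cor}

\begin{proof}
We have $R_0=\F_p[t]/(t^p)$, and for $c\neq0$ the ring $R_c$ is a quotient of an Eisenstein extension of $\Z_p$. Each has length $p$ and satisfies $R_c/t^{p-1}=\F_p[t]/(t^{p-1})$, so Theorem \ref{thm:main} applies. Every uniformizer $\pi$ of $R_c$ satisfies $\pi^{p-1}=t^{p-1}$. The equation $p=c\pi^{p-1}$ therefore recovers $c$ from the ring.

It remains to show that $\X\cong\X'$ implies $R\cong R'$; this also covers the $1$-skeleta, as $\X$ is a clique complex. The link of a cell of codimension two is either complete bipartite or a copy of $\PP^2(R)$. So an isomorphism $\X\cong\X'$ gives an isomorphism $\PP^2(R)\cong\PP^2(R')$, which by duality we may assume preserves colors. Two points, or two lines, have the same reduction exactly when they have more than one common neighbor. Hence the isomorphism descends to the residue planes, and Lemma \ref{lem:staudt} gives $R\cong R'$.
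\end{proof}

For $\Z/p^r$ and $\F_p[t]/(t^r)$ with $p$ odd, we have shown that $\X_{1,2}$ and $\X'_{1,2}$ are quantum isomorphic if and only if $r\leq2$. Strong isospectrality in all ranks holds for $r\leq2$ and fails for $r\geq4$, and we leave $r=3$ open. For $p=2$ and $r\geq3$ we settle neither question, since Lemma \ref{lem:J} uses that $p$ is odd. Finally, the trace of a power of the top Laplacian is a sum over many types of galleries, and we have not excluded that the differences found in Section \ref{sec:gallery} cancel in it. We expect that they do not.

\begin{conjecture}
For odd $p$, $r\geq4$ and large $d$, the top-dimensional Hodge Laplacians of $\PP^{d-1}(\Z/p^r)$ and $\PP^{d-1}(\F_p[t]/(t^r))$ have different spectra.
\end{conjecture}

\end{document}
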